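\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[mathscr]{euscript}

\numberwithin{equation}{section}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}

\newenvironment{Remark}{\noindent\textbf{Remark.}}{\medskip}
\newenvironment{Proof}{\noindent\emph{Proof.\ }}{\hfill$\square$\medskip}

\newcommand\QQ{\mathbb Q}
\newcommand\C{\mathbb C}
\newcommand\PP{\mathbb P}
\newcommand\OO{\mathscr O}
\newcommand\F{\,\overline{\!F}}
\newcommand\D{\,\overline{\!D}}
\newcommand\Cc{\overline{C}}
\newcommand\U{\mathcal U}
\newcommand\K{\mathcal K}
\newcommand\ZZ{\mathcal Z}
\newcommand\N{\mathcal N}
\newcommand\HBM{H^{\mathrm{BM}}}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\ch}{ch}

\title{One node and the standard conjectures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract} \noindent
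We prove that Grothendieck's standard conjectures over $\C$ are equivalent
to a question about cubic polynomials with a single, nondegenerate, critical
point. We also show that, up to algebraic correspondences, the primitive
classes carried by ample nodal hypersurfaces span exactly Andr\'e's motivated
classes.
\end{abstract}
\maketitle

\section{Introduction}

We work over $\C$, and all (co)homology and Chow groups have rational
coefficients. By ``the standard conjectures'' we mean the assertion that on
every smooth projective variety a numerically trivial cycle is homologically
trivial. Taken over all varieties, this is equivalent to the algebraicity of
the inverse of the hard Lefschetz isomorphism \cite{Kl}. It implies the
variational Hodge conjecture, and the Hodge conjecture for all abelian
varieties \cite{An}. (The latter is known in dimension at most five by the
work of Markman \cite{Ma}, and has been announced for CM abelian varieties
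\cite{OA}.) We show that the standard conjectures are already decided at one
ordinary double point, or node, of an affine cubic.

\begin{Theorem} \label{main}
The standard conjectures hold if and only if the following question has a
positive answer for every $k\ge1$ and every polynomial $f=q+c$ on $\C^{2k+2}$
whose only critical point is the origin, where $q$ is a nondegenerate
quadratic form and $c$ is a cubic form.

Suppose that $F=f^{-1}(0)$ satisfies $b_{2k}(F\setminus0)>b_{2k}(F)$. Is there
a $(k+1)$-dimensional subvariety of $F$ whose projectivised tangent cone at $0$
has class $a[A]+b[B]$ with $a\ne b$\,?
\end{Theorem}

(Here $A$ and $B$ are $k$-planes from the two rulings of the quadric
$Q=\{q=0\}\subset\PP^{2k+1}$. There is an equivalent projective question: if
$D\subset Q$ is cut out by a cubic and $H_{2k}(D)\to H_{2k}(Q)$ is onto, is
$H_{2k}(Q)$ spanned by subvarieties of $D$\,? See Theorem \ref{list}.)

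No Hodge structure appears in the question, and no variety other than a cubic.
By the Morse lemma the subvariety always exists in an analytic neighbourhood of
the origin. The inequality of Betti numbers says that there is no topological
obstruction to finding one in a Zariski neighbourhood.

Our starting point is Thomas's theorem \cite{Th} that the Hodge conjecture is
equivalent to every middle dimensional Hodge class being \emph{carried} by an
ample nodal hypersurface $D\subset X^{2n}$, meaning that it is dual to a class
in the image of $H_{2n}(D)$. This has since been recast in terms of
singularities of normal functions \cite{GG}, \cite{BFNP}, \cite{dCM}. These
criteria are proved by induction over all varieties at once. In this way they
avoid the problem, going back to Schoen \cite{Sch}, of representing the extra
homology of a \emph{given} nodal variety by cycles. Theorem \ref{main}
measures that problem: for general nodal varieties it is precisely as hard as
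the standard conjectures. We can also say, unconditionally, which classes are
reached by Thomas's hypersurfaces.

\begin{Theorem} \label{mot}
A cohomology class on a smooth projective variety $Y$ is motivated in the sense
of \cite{An} if and only if it is a sum of classes $\Gamma_*\alpha$, where
$\alpha\in H^{2n}(X)$ is a primitive class on a polarised smooth projective
$2n$-fold which is carried by a nodal hypersurface in some $|\OO_X(N)|$, and
$\Gamma$ is an algebraic correspondence from $X$ to $Y$.
\end{Theorem}

So, after a change of ambient variety, the nodal hypersurfaces exist for all
Hodge classes on abelian varieties. And the statement that each primitive class
carried by such a hypersurface is algebraic is again equivalent to the standard
conjectures.

The closest earlier result to Theorem \ref{main} that we know is due to Voisin
\cite{Vo}. She conjectures that an algebraic class supported on a closed subset
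is the class of a cycle in that subset. She shows that this statement for all
varieties, together with the algebraicity of the K\"unneth projectors, is
equivalent to the standard conjectures. The projective form of our question is
the case of her conjecture in which the variety is a quadric, the class is
$[A]-[B]$ and the subset is a cubic section; we need no K\"unneth hypothesis.
Relations between cycles on local rings and numerical equivalence on projective
varieties were found by Roberts and Srinivas \cite{RS} and Kurano \cite{Ku}.

The main step is to transplant an arbitrary numerically trivial cycle to the
class $[A]-[B]$ on a subvariety of a quadric. The other devices are borrowed.
Spreading cycles over a parameter space is used in \cite{Th}, and playing this
off against the Chow groups of the universal family is the method of \cite{Vo}.
Adding $uv$ to an equation comes from Kn\"orrer periodicity \cite{Kn}, and the
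reduction to degree three imitates the one for the Jacobian problem in
\cite{BCW}.

We prove no new case of the Hodge or standard conjectures. Our cubics may be
very singular at infinity, and we do not know whether it would be enough to
consider hypersurfaces of projective space all of whose singularities are nodes.

\section{Preliminaries}

Let $Q\subset\PP^{2k+1}$ be a smooth quadric of dimension $2k\ge2$, with
hyperplane class $h$, and put $\rho=[A]-[B]$. Recall that $Q$ has a cell
decomposition, so it has no odd cohomology, $\CH^i(Q)=H^{2i}(Q)$, and
$\CH^*(Y\times Q)=\CH^*(Y)\otimes\CH^*(Q)$ for smooth $Y$. The group $\CH^i(Q)$
is spanned by $h^i$ for $i\ne k$, and by $h^k=[A]+[B]$ and $\rho$ for $i=k$.
Finally,
\begin{equation} \label{rho}
h\rho=0,\qquad \int_Qh^i\rho=0\ \text{ for all }i\ge0,\qquad
\int_Q\rho^2=2\int_A\rho=(-1)^k\,2.
\end{equation}

Now let $F$ be any quasi-projective variety of dimension $2k+1$ with a node at
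$x$; other singularities are allowed. The blow-up $\F$ of $F$ at $x$ is smooth
along its exceptional divisor, which is a quadric $Q$ with normal bundle
$\OO(-1)$. The link $L$ of $x$ is the corresponding circle bundle, so the Gysin
sequence gives
$$
H^{2k-1}(L)=0,\qquad H^{2k}(L)=H^{2k}(Q)/\QQ\,h^k .
$$
Pairing with $\rho$ identifies the second group with $\QQ$. If $U$ is a small
conical neighbourhood of $x$, we get a functional on Borel--Moore homology,
$$
\mu\colon\ \HBM_{2k+2}(F)\to\HBM_{2k+2}(U)\cong\HBM_{2k+2}(U\setminus x)
\cong H^{2k}(L)\cong\QQ .
$$
On the pushforward of a class $\bar\gamma$ from $\F$ its value is
$\int_Q\bar\gamma|_Q\,\rho$. In particular, if $Z\subset F$ is a
$(k+1)$-dimensional subvariety whose projectivised tangent cone at $x$ has
class $a[A]+b[B]$, then $\mu(Z)=\pm(a-b)$.

We call the node \emph{homologically split} if $\mu\ne0$, and
\emph{algebraically split} if $\mu(Z)\ne0$ for some subvariety $Z$. When
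$F\setminus x$ is smooth we have $\HBM_{2k+2}(F)=H^{2k}(F\setminus x)$, and the
sequence of the pair $(F,F\setminus x)$ reads
$$
0\to H^{2k}(F)\to H^{2k}(F\setminus x)\stackrel{\mu}{\longrightarrow}\QQ .
$$
So the question in Theorem \ref{main} is whether a homologically split node of
the cubic is algebraically split.

\begin{Lemma} \label{local}
Let $W$ be an irreducible smooth projective variety containing, as an open
subset, a Zariski neighbourhood $V$ of $Q$ in $\F$. The node is homologically
split if and only if the $k$-cycle $\rho$ is not homologically trivial on $W$.
It is algebraically split if and only if $\rho$ is not numerically trivial on
$W$. In particular both properties depend only on a Zariski neighbourhood of
$x$.
\end{Lemma}

\begin{Proof}
Suppose that $\mu(\gamma)\ne0$. The restriction of $\gamma$ to $V\setminus Q$
is a class in $H^{2k}(V\setminus Q)$. It extends to $V$, since the next term of
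the Gysin sequence is $H^{2k-1}(Q)=0$, and the extension has degree
$\mu(\gamma)$ on $\rho$. As $Q$ is smooth and proper, $H^{2k}(V)$ and
$H^{2k}(W)$ have the same image in $H^{2k}(Q)$ \cite[3.2.18]{De2}. So some
class on $W$ is nonzero on $\rho$.

Conversely, take such a class on $W$. Choose a smooth projective $W'\supset V$
with morphisms to $W$ and to a projective closure of $F$ which extend the given
maps on $V$. Pull the class back to $W'$, push it down to the closure of $F$,
and restrict to $F$. Nothing has changed near $Q$, so the result has
$\mu\ne0$.

A $(k+1)$-dimensional subvariety of $W$ has zero intersection with $\rho$ if it
misses $Q$. The same is true if it lies in $Q$, because $h\rho=0$. The
remaining ones are the proper transforms of the subvarieties $Z\subset F$
through $x$, and their intersection number with $\rho$ is $\mu(Z)$.
\end{Proof}

We will use the following form of the usual spreading argument twice.

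\begin{Lemma} \label{spread}
Let $\U\to S$ be a smooth quasi-projective morphism of pure relative dimension
to a smooth irreducible variety. Let $\K\subset\U$ be a closed subvariety,
smooth and projective over $S$, and let $\theta\in H^*(\K)$. Suppose that every
fibre $\U_s$ contains a subvariety $Z$ of codimension $j$ with
$\int_{\K_s}[Z]\,\theta\ne0$. Then there is a cycle $\ZZ$ of codimension $j$ on
$\U$ with $\int_{\K_s}[\ZZ]\,\theta\ne0$ for all $s$.
\end{Lemma}

\begin{Proof}
Compactify $\U$ to a projective $S$-scheme. The closures of the given
subvarieties are points of its relative Hilbert scheme, which is a countable
union of smooth irreducible locally closed subvarieties $H$. On each $H$ the
integral is constant. Indeed, by flatness the class of a member of the
universal family is the restriction of a single class on $\U\times_SH$, and
$\K\times_SH\to H$ is a fibre bundle.

Since $S$ is not a countable union of proper closed subsets, some $H$ on which
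the integral is nonzero dominates $S$. Cutting $H$ down and shrinking it, we
may assume that it is finite and \'etale over an open set $S^\circ\subset S$.
Push the universal cycle forward to $\U|_{S^\circ}$ and let $\ZZ$ be its
closure. For $s\in S^\circ$ this multiplies the integral by the degree of
$H\to S^\circ$. Finally, $\int_{\K_s}[\ZZ]\,\theta$ does not depend on $s$.
\end{Proof}

\section{If}

Suppose that the standard conjectures fail. Then there are a smooth projective
variety $Y$, a numerically trivial cycle $\zeta\in\CH_p(Y)$, and a class
$\beta\in H^{2p}(Y)$ with $\int_\zeta\beta\ne0$. From these we will build a
cubic for which the question in Theorem \ref{main} has a negative answer.

Fix any $k>p$ and a smooth quadric $Q=\{q=0\}$ of dimension $2k$. The first
step removes $Y$ from the problem.

\begin{Prop} \label{sigma}
There is a closed algebraic subset $\Sigma\subset Q$ such that
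$\int_\sigma\rho\ne0$ for some $\sigma\in H_{2k}(\Sigma)$, while $\int_Z\rho=0$
for every $k$-dimensional subvariety $Z\subset\Sigma$.
\end{Prop}

\begin{Proof}
Let $M=Y\times Q$, with an ample line bundle
$\OO_M(1)=\OO_Y(1)\boxtimes\OO_Q(1)$ of class $\ell$. We omit pullbacks from the
notation. The cycle $\zeta\times\rho$ has dimension $p+k$; let $e\ge1$ be its
codimension. The ideal $J\subset\CH^*(M)$ that it generates consists of
numerically trivial classes, since for any $w\in\CH^*(M)$,
$$
\int_M(\zeta\times\rho)\,w=\int_Y\zeta\cdot\mathrm{pr}_{Y*}(\rho\,w)=0.
$$

\noindent$\bullet$ First we put $\zeta\times\rho$ into the Chern classes of a
bundle. As $\ch\colon K_0(M)\otimes\QQ\to\CH^*(M)$ is an isomorphism
\cite[15.2.16]{Fu}, there is $\xi\in K_0(M)$ with
$\ch(\xi)=m\,\zeta\times\rho$ for some $m\ne0$. Write $\xi=[E_1]-[E_2]$ with
$E_i$ vector bundles, and choose a surjection $\OO_M(-a)^{\oplus R}\to E_2$
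with $R\ge e$. If $E_3$ is its kernel then
$\xi=[E_1\oplus E_3]-R\,[\OO_M(-a)]$. For $t\gg0$ the bundle
$G=(E_1\oplus E_3)(t)$ is globally generated, has rank $R$, and satisfies
$$
\ch(G)=R\exp\big((t-a)\ell\big)+m\,(\zeta\times\rho)\exp(t\ell).
$$
Comparing $G$ with $\OO_M(t-a)^{\oplus R}$ by Newton's identities, we find
\begin{equation} \label{chern}
c_i(G)\in\QQ\,\ell^i+J\ \text{ for all }i,\qquad
c_e(G)\in\QQ\,\ell^e+\lambda\,\zeta\times\rho,
\end{equation}
where $\lambda=(-1)^{e-1}(e-1)!\,m\ne0$. \smallskip

\noindent$\bullet$ Let $P=M\times\PP^{R-e}$, and let $\eta$ be the hyperplane
class of the second factor. The bundle $E=G\boxtimes\OO(1)$ is globally
generated. So the sections transverse to zero form a dense open set
$S\subset H^0(P,E)$. Their zero loci $T_s$ are smooth of dimension $p+k$, with
class
$$
c_R(E)=\sum_ic_i(G)\,\eta^{R-i}.
$$
This pushes forward to $c_e(G)$ on $M$. By \eqref{rho}, $\rho$ integrates to
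zero against any product of a power of $\ell$ with a class pulled back from
$Y\times\PP^{R-e}$. Therefore \eqref{chern} gives
\begin{equation} \label{nonzero}
\int_{T_s}\beta\,\rho=\int_M\beta\,\rho\,c_e(G)
=\lambda\int_\zeta\beta\int_Q\rho^2\ \ne\ 0 .
\end{equation}
On the other hand,
\begin{equation} \label{zero}
\int_{T_s}w\,\rho=\int_Pw\,\rho\,c_R(E)=0\qquad\text{for all }w\in\CH^p(P).
\end{equation}
To see this, note that $w$ is algebraic and $J$ is numerically trivial, so we
may replace each $c_i(G)$ by a multiple of $\ell^i$. Since $p<k$, the class $w$
is a polynomial in $h$ with coefficients in $\CH^*(Y\times\PP^{R-e})$. So the
integral vanishes by \eqref{rho}. \smallskip

\noindent$\bullet$ Next we pass from cycles on $P$ to all cycles on some $T_s$.
Because $E$ is globally generated, $\{(y,s)\in P\times H^0(P,E):s(y)=0\}$ is a
vector bundle over $P$. The total space $\U$ of the family $(T_s)_{s\in S}$ is
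open in it, so $\CH^p(P)\to\CH^p(\U)$ is onto. By \eqref{zero}, the conclusion
of Lemma \ref{spread} is false for $\K=\U$, $\theta=\rho$ and $j=p$. Hence
there is a fibre $T=T_s$ in which $\rho$ has degree zero on every subvariety of
codimension $p$, that is, of dimension $k$. \smallskip

Let $\Sigma$ be the image of $T$ in $Q$, and let $\sigma$ be the pushforward of
$\beta\cap[T]$. Then $\int_\sigma\rho\ne0$ by \eqref{nonzero}. Any
$k$-dimensional subvariety $Z\subset\Sigma$ is the image of a $k$-dimensional
subvariety of $T$, so $\int_Z\rho=0$.
\end{Proof}

The second step places the cone over $\Sigma$ in a hypersurface with no other
useful cycles.

\begin{Prop} \label{node}
There is a form $g$ of degree $d\ge3$ such that the node of
$F_g=\{q+g=0\}\subset\C^{2k+2}$ at the origin is homologically split but not
algebraically split.
\end{Prop}

\begin{Proof}
Choose $d\ge3$ so large that $\Sigma\subset\PP^{2k+1}$ is the common zero set
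of the vector space $S$ of forms of degree $d$ vanishing on it. Let
$C\subset\C^{2k+2}$ be the cone over $\Sigma$.

The blow-up of $\C^{2k+2}$ at the origin is the total space of
$\OO_{\PP^{2k+1}}(-1)$. If $t$ is the fibre coordinate, the proper transform
$\F_g$ has equation $q+t^{d-2}g=0$. For every $g\in S$ it meets the zero
section in $Q$, is smooth along $Q$, and contains the proper transform
$\Cc=\OO(-1)|_\Sigma$ of $C$. The pullback of $\sigma$ to $\Cc$ defines a class
in $\HBM_{2k+2}(\F_g)$ whose restriction to $Q$ is $\sigma$. So every $F_g$ has
a homologically split node.

Now let $\mathcal F\to S$ be the family of the $\F_g$. The complement of
$(Q\cup\Cc)\times S$ in $\mathcal F$ is
$$
\big\{(y,g)\in(\C^{2k+2}\setminus C)\times S\ :\ g(y)=-q(y)\big\}.
$$
Evaluation at $y\notin C$ is a nonzero functional on $S$, so this is an affine
bundle over an open subset of $\C^{2k+2}$. Its Chow groups therefore vanish in
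positive codimension. By the localisation sequence and homotopy invariance
\cite[1.8, 1.9]{Fu}, any cycle of codimension $k$ on $\mathcal F$ is
rationally equivalent to $(z_1+z_2)\times S$. Here $z_1$ is a $(k+1)$-cycle on
$Q$, and $z_2$ is the pullback to $\Cc$ of a $k$-cycle $z$ on $\Sigma$. The
class of this cycle restricts to $-hz_1+z$ on each $Q\times\{g\}$. This has
zero pairing with $\rho$, by \eqref{rho} and Proposition \ref{sigma}.

Let $\U\subset\mathcal F$ be the open set on which $\mathcal F\to S$ is smooth.
Cycles on $\U$ extend to $\mathcal F$, so the conclusion of Lemma \ref{spread}
is false for $\K=Q\times S$, $\theta=\rho$ and $j=k$. Hence for some $g$ no
subvariety $Z\subset F_g$ has $\mu(Z)\ne0$.
\end{Proof}

It remains to remove the other critical points and to lower the degree. Both
are done by adding variables. Call a node \emph{bad} if it is homologically
split but not algebraically split.

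\begin{Lemma} \label{susp}
Let $f$ be a regular function on a Zariski open set $O\subset\C^{2k+2}$, and
suppose that $F=\{f=0\}$ has a bad node at $x$. Then
$F'=\{f+uv=0\}\subset O\times\C^2$ has a bad node at $(x,0,0)$.
\end{Lemma}

\begin{Proof}
The divisor $\{u=0\}$ in $F'$ is $F\times\C$. If $\mu'$ is the functional of
the new node, then
\begin{equation} \label{pm}
\mu'(\gamma\times\C)=\pm\mu(\gamma)\qquad\text{for all }
\gamma\in\HBM_{2k+2}(F).
\end{equation}
Indeed both sides depend only on the image of $\gamma$ in the local homology
group at $x$, which is one dimensional. In analytic coordinates with
$f=\sum x_iy_i$ this group is spanned by the plane $\{x_i=0\ \forall i\}$. The
product of that plane with $\C$ is a plane of dimension $k+2$ in the quadric
cone $\sum x_iy_i+uv=0$. So on the generator both sides are $\pm1$.

By \eqref{pm} the new node is homologically split. The complement of $\{u=0\}$
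in $F'$ is isomorphic to $O\times\C^*$, which is open in an affine space. So
every $(k+2)$-cycle on $F'$ is rationally equivalent to one on $F\times\C$, and
hence to $z\times\C$ for a $(k+1)$-cycle $z$ on $F$. By \eqref{pm} again,
$\mu'$ vanishes on it.
\end{Proof}

Start with the polynomial $f=q+g$ of Proposition \ref{node}. The origin is an
isolated critical point. So there is a polynomial $\phi$ with $\phi(0)=1$ which
vanishes at all the other critical points. Put
$$
f_1(y,u,v)=f(y)+u\big((v+1)\phi(y)-1\big).
$$
On the open set $\{\phi\ne0\}$ we can use $v'=(v+1)\phi-1$ as a coordinate in
place of $v$, and then $f_1=f+uv'$. By Lemmas \ref{susp} and \ref{local},
$\{f_1=0\}$ has a bad node at the origin. The equation
$\partial f_1/\partial u=0$ forces $\phi\ne0$, so the origin is the only
critical point of $f_1$.

Suppose that $f_1$ has degree $\delta\ge4$. Write one of its terms of degree
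$\delta$ as $ab$, with $a$ and $b$ homogeneous of degrees $2$ and $\delta-2$.
With two further variables $u,v$, put
$$
f_2=f_1+(u+a)(v-b)=(f_1-ab)+uv+av-ub .
$$
This is $f_1+uv$ composed with a polynomial automorphism fixing the origin. So
it too has a single critical point, which is a bad node of its zero set. It has
one term of degree $\delta$ fewer than $f_1$, and none of higher degree. After
finitely many such steps we reach a polynomial of degree at most three with the
same properties. It has no constant or linear term, and its quadratic part is
nondegenerate. For this polynomial the question in Theorem \ref{main} has a
negative answer, which proves the ``if'' part.

\section{Only if}

The converse holds for nodes on arbitrary varieties. We record it together with
two projective versions of the question.

\begin{Theorem} \label{list}
The following are equivalent.
\begin{enumerate}
\item The standard conjectures.
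\item Every homologically split node, on any variety of odd dimension at least
three, is algebraically split.
\item The same holds for those hypersurfaces in smooth projective rational
varieties whose only singularity is one node.
\item If $D$ is the intersection of a smooth quadric $Q^{2k}$ with a cubic, and
$H_{2k}(D)\to H_{2k}(Q)$ is onto, then so is $\CH_k(D)\to H_{2k}(Q)$.
\item The question in Theorem \ref{main} always has a positive answer.
\end{enumerate}
\end{Theorem}

\begin{Proof}
Section 3 shows that (5) implies (1). Lemma \ref{local} shows that (1) implies
(2), of which (3) is a special case. Given a cubic $F$ as in (5), take an
embedded resolution of the singularities at infinity of its closure in
$\PP^{2k+2}$. This gives a hypersurface as in (3) containing $F$ as an open
set. So (3) implies (5), by Lemma \ref{local}. This already proves Theorem
\ref{main}.

Both images in (4) contain $h^k$, so each is onto exactly when $\rho$ is
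nonzero on it. Let $\widetilde D\to D$ be the disjoint union of resolutions of
the components of $D$. The maps from $H^*(Q)$ to $H^*(D)$ and to
$H^*(\widetilde D)$ have the same kernel \cite[8.2.7]{De3}. So under the
hypothesis of (4) the algebraic class $\rho|_{\widetilde D}$ is not
homologically trivial. If (1) holds it is nonzero on some $k$-cycle of
$\widetilde D$, which we push down to $D$. Thus (1) implies (4).

Finally assume (4). Let $f=q+c$ be as in (5), with homologically split node,
and put $D=\{q=c=0\}\subset Q$. The cone over $D$ lies in $F$, so it is enough
to find a $k$-dimensional subvariety of $D$ on which $\rho$ is nonzero. We may
assume that $D\ne Q$.

As before, $\F=\{q+tc=0\}$ lies in the total space of $\OO_{\PP^{2k+1}}(-1)$.
It is smooth, it contains $\Cc=\OO(-1)|_D$, and the projection maps
$\F\setminus\Cc$ isomorphically to $\PP^{2k+1}\setminus\{c=0\}$. Choose a
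smooth compactification $W$ of $\F$ on which the projection extends to a
morphism $W\to\PP^{2k+1}$; it is an isomorphism over $\{c\ne0\}$. By Lemma
\ref{local} some $\gamma\in H^{2k}(W)$ is nonzero on $\rho$. Subtracting a
multiple of $h^k$ does not change this, so we may assume that $\gamma$ pushes
forward to zero in $\PP^{2k+1}$. Then $\gamma$ vanishes on $\F\setminus\Cc$. So
its restriction to $\F$ comes from $\HBM_{2k+2}(\Cc)\cong H_{2k}(D)$.
Restricting to $Q$ shows that $\rho$ is nonzero on $H_{2k}(D)$, and (4) now
gives the subvariety.
\end{Proof}

\begin{Remark}
Proposition \ref{node} holds for any $k>p$, and resolving the other
singularities does not change the dimension. So statement (3) for hypersurfaces
of the single dimension $2k+1$ implies that numerical and homological
equivalence agree for cycles of dimension less than $k$, on varieties of
\emph{every} dimension. For instance, sevenfolds with one node control all two
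dimensional cycles.
\end{Remark}

\section{Motivated classes}

We return to the ample nodal hypersurfaces of \cite{Th}, and prove Theorem
\ref{mot}. Recall that the motivated classes on $Y$ are spanned by the classes
$\mathrm{pr}_{Y*}(a\cup{*b})$. Here $a,b$ are algebraic classes on a polarised
product $Y\times Y'$, and $*$ is the hard Lefschetz isomorphism up to the
middle degree and its inverse above it. We need the following facts from
\cite[\S\S2--3]{An}. Motivated classes include the algebraic ones; they are
preserved by algebraic correspondences and by taking primitive parts; and the
intersection pairing on them is nondegenerate.

Write $\N(Y)$ for the span of the classes $\Gamma_*\alpha$ in Theorem
\ref{mot}. These spaces are preserved by algebraic correspondences.

\begin{Lemma}
Every class in $\N(Y)$ is motivated.
\end{Lemma}

\begin{Proof}
Let $\alpha\in H^{2n}(X)$ be primitive for $\omega=c_1(\OO_X(1))$, and carried
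by a nodal $D\in|\OO_X(N)|$. We must show that $\alpha$ is motivated. If $n=1$
it is algebraic, so let $k=n-1\ge1$.

Let $\D$ be the blow-up of $D$ at its nodes, with exceptional quadrics $Q_i$
and classes $\rho_i$, and let $j\colon\D\to X$ be the natural map. Classes in
$H_{2n}(D)$ lift to $\D$ \cite[Lemma 3.1]{Th}, so $\alpha=j_*\gamma$ for some
$\gamma\in H^{2k}(\D)$. The $\rho_i$ are algebraic. So by nondegeneracy there
is a motivated class $\gamma'\in H^{2k}(\D)$ taking the same values on them as
$\gamma$. After adding multiples of the $[Q_i]^k$ to $\gamma'$ we may assume
that $\gamma-\gamma'$ vanishes on every $Q_i$. It is then pulled back from
$H^{2k}(D)$. As $X\setminus D$ is smooth and affine, the Lefschetz theorem
gives $H^{2k}(D)=H^{2k}(X)$. Thus $\gamma-\gamma'=j^*y$ for some $y$, and
$$
\alpha=j_*\gamma'+N\omega\,y .
$$
So $\alpha$ is the primitive part of the motivated class $j_*\gamma'$.
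\end{Proof}

For the converse we use what is proved in \cite[\S4]{Th}, by way of Kleiman's
smoothing theorem: every \emph{algebraic} class in $H^{2n}(X^{2n})$ is carried
by a nodal hypersurface in some $|\OO_X(N)|$. Such a hypersurface also carries
all multiples of $\omega$. Therefore
\begin{equation} \label{prim}
\text{the primitive part of an algebraic class in $H^{2n}(X^{2n})$ lies in
$\N(X)$.}
\end{equation}
In particular $\N(Y)$ contains every algebraic class, since any such class is
the image of $\rho\in H^2(\PP^1\times\PP^1)$ under a product correspondence.
By the definition of motivated classes, the next lemma then completes the proof
of Theorem \ref{mot}.

\begin{Lemma}
Let $W$ be a smooth projective variety of dimension $2p+m$, $m\ge0$, with ample
class $\ell$. If $b\in H^{2p}(W)$ and $\ell^mb$ is algebraic, then
$b\in\N(W)$.
\end{Lemma}

\begin{Proof}
We use induction on $p$, the case $p=0$ being clear. Write $b=b_0+\ell b_1$
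with $\ell^{m+1}b_0=0$. Then $\ell^{m+2}b_1=\ell^{m+1}b$ is algebraic. So
$b_1$, and with it $\ell b_1$, lies in $\N(W)$.

To treat $b_0$, polarise $X=W\times\PP^m$ by $\omega=\ell+\eta$, where $\eta$ is
the hyperplane class of $\PP^m$. The class
$$
\alpha=\frac1{m+1}\sum_{i=0}^m\ell^{m-i}(-\eta)^i\,b_0
$$
has middle degree on $X$. It is primitive, because
$(m+1)\,\omega\alpha=\big(\ell^{m+1}-(-\eta)^{m+1}\big)b_0=0$. Modulo multiples
of $\omega$ we have $\ell\equiv-\eta$. Hence $\ell^{m+1}\equiv0$ and
$\alpha\equiv\ell^mb_0\equiv\ell^mb$. So $\alpha$ is the primitive part of the
algebraic class $\ell^mb$, and lies in $\N(X)$ by \eqref{prim}. Its pushforward
to $W$ is $(-1)^mb_0/(m+1)$.
\end{Proof}

The nodal approach to the Hodge conjecture therefore falls into two parts.
Finding the hypersurfaces, up to correspondences, amounts to showing that Hodge
classes are motivated. Finding the cycles amounts to the standard conjectures,
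and by Theorem \ref{main} it is enough to find them on cubics with one node.

\end{document}
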